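\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\paragraph{\textmd{\textit{#1}}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title{Limits of the semi-discrete Perona-Malik scheme:\\ monotonicity of level sets and a complete characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Generalized solutions of the one-dimensional Perona-Malik equation are the limits of its semi-discrete approximations. Gobbino and Picenni proved that their maximum and total variation are nonincreasing in time.

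Our first result is that every finite sequence of values taken by a generalized solution is taken, in the same order and up to an arbitrarily small error, at all earlier times. Hence the total variation of $g(u)$ is nonincreasing for every continuous $g$. The number of components of each level set of the completed graph is nonincreasing as well. This confirms two conjectures of those authors.

Our second result is a necessary and sufficient condition for a function to be a generalized solution. Its primitive must be a viscosity solution of an explicit equation, in which the forward and backward phases are mixed and the backward fraction is nonincreasing in time. In particular, every solution of class $C^1$, even a transcritical one, is a limit of the scheme.

\medskip
\noindent\textbf{MSC2020:} 35K59, 35D40, 35B05, 65M12.
\end{abstract}

\section{Introduction}

The subject of this paper is the equation
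\begin{equation}\label{eq:PM}
u_t=(\varphi'(u_x))_x
\end{equation}
in the interval $(0,1)$, with homogeneous Neumann boundary conditions. The model case, due to Perona and Malik~\cite{PM}, is
\begin{equation}\label{eq:model}
\varphi(\sigma)=\tfrac12\log(1+\sigma^2).
\end{equation}
Here $\varphi'$ increases for $|\sigma|<1$ and decreases for $|\sigma|>1$. Diffusion therefore runs backward wherever the slope is large, and the Cauchy problem is ill-posed.

\step{Generalized solutions and previous results}
Discretizing the space variable turns (\ref{eq:PM}) into a system of ordinary differential equations. For data with bounded variation, its solutions are compact as the mesh size vanishes~\cite{GG}, and their limits are called generalized solutions. These limits were identified for special classes of data in~\cite{GG,BNPT}.

Gobbino and Picenni~\cite{GP} proved that the maximum and the total variation of every generalized solution are nonincreasing, although these quantities need not pass to the limit. Their proof applies to all \emph{$uv$-evolutions}, namely solutions of $u_t=v_x$ with $v\,u_x\ge0$. Caselli, Freguglia and Picenni~\cite{CFP} recently adapted it to less regular evolutions, and obtained the same two properties for the limits of the fourth order regularization.

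Two problems are left open in~\cite{GP}. The first one is whether the total variation of $g(u)$, with $g$ continuous, and a suitable count of the level sets of $u$ are also nonincreasing, in analogy with the zero number of parabolic equations~\cite{Angenent}. The second one is to characterize generalized solutions. We solve the first problem under the assumptions of~\cite{GP}, and the second one for a class of nonlinearities that contains all the examples given there.

\step{First main result -- Monotonicity of level sets}
Theorem~\ref{main:levels} states that a generalized solution never creates a new pattern: if its values visit some open intervals in a given order, then they did so at every earlier time. This contains the monotonicity theorem of~\cite{GP}.

For $uv$-evolutions the statement is false, but it becomes true if jumps are filled in with vertical segments. We prove this with a family of Lyapunov functionals defined on simplices. The idea of working on simplices comes from~\cite{GP}. We then remove the segments by showing that no flux crosses a jump of a generalized solution.

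\step{Second main result -- Characterization of generalized solutions}
Let $U$ be the primitive of $u$ in space, so that $v=U_t$ is the flux. A nonzero flux $v$ corresponds to a subcritical slope $\alpha(v)$ and to a supercritical slope $\beta(v)$. Theorem~\ref{main:char} states that $u$ is a generalized solution if and only if
\begin{equation}\label{eq:relaxed}
U_{xx}=(1-\theta)\,\alpha(U_t)+\theta\,\beta(U_t),
\qquad 0\le\theta\le1,\qquad \theta_t\le0
\end{equation}
in a suitable viscosity sense. Where $v=0$, the equation is replaced by the following rule: $u$ may increase in space only at points where the flux has never been negative, and decrease only where it has never been positive. In the model case, (\ref{eq:relaxed}) amounts to saying that
\begin{equation}\label{eq:Theta}
\Theta:=\frac12+\frac{2vu_x-1}{2\sqrt{1-4v^2}}
\end{equation}
lies in $[0,1]$ and is nonincreasing in time.

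Mixtures of branches with monotone weights are known to describe the limits of pseudoparabolic regularizations. This goes back to Plotnikov~\cite{Plotnikov}. See~\cite{Smarrazzo,ST} for nonlinearities of Perona-Malik type, and~\cite{Bottazzi} for a grid formulation. The necessity of (\ref{eq:relaxed}) is thus a counterpart of known results. The main point is its sufficiency, for which we know of no precedent.

To prove sufficiency, we prescribe the time at which each cell leaves the backward phase, instead of its initial slope. These times depend on the discrete solution through a feedback rule, and Brouwer's theorem provides matching initial data. Once the phases are fixed, the scheme for $U$ is monotone, and the methods of viscosity solutions~\cite{BS,CIL} apply even in the backward region.

\step{Structure of the paper}
Section~\ref{sec:statements} contains definitions and statements. Section~\ref{sec:levels} deals with level sets. The two implications of the characterization are proved in Sections~\ref{sec:nec} and~\ref{sec:suff}, and Section~\ref{sec:C1} treats functions of class $C^1$.

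\section{Notations and statements}\label{sec:statements}

Our standing assumptions are those of~\cite{GP}. The function $\varphi\in C^2(\re)$ is even, $\varphi''$ is bounded, and $\varphi(0)=0<\varphi''(0)$. For some $\sigma_1>0$, the function $f:=\varphi'$ is nondecreasing in $[0,\sigma_1]$ and nonincreasing in $[\sigma_1,+\infty)$, and it tends to $0$ at infinity. We set $m:=f(\sigma_1)$.

For the characterization we also assume that
\begin{equation}\label{hp:strict}
f\text{ is strictly monotone in both intervals},
\qquad
\limsup_{\sigma\to+\infty}\frac{f(2\sigma)}{f(\sigma)}<1.
\end{equation}
This holds for (\ref{eq:model}), for $\arctan(\sigma^2)$, and for $(1+\sigma^2)^{1/4}$.

We write $\xi_+$ and $\xi_-$ for the positive and negative parts of a number. Functions $w\in BV$ are taken left-continuous. We denote by $Dw$ the distributional derivative and by $w_x$ the almost everywhere derivative. The total variation is $TV=TV^++TV^-$, where $TV^\pm(w)$ is the supremum of the sums $\pm\sum_l(-1)^lw(x_l)$ over $N\ge1$ and $x_1\le\dots\le x_{2N}$.

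\subsection{The semi-discrete scheme and generalized solutions}

For a grid function $y=(y_0,\dots,y_n)$ we set
\[
\Delta y_i:=n^2(y_{i+1}-2y_i+y_{i-1})\quad(0<i<n),
\qquad
\av{y}:=\frac1n\sum_{i=1}^{n-1}y_i.
\]
We identify $y$ with the step function $x\mapsto y_{\lceil nx\rceil}$, and we sample continuous functions at the points $i/n$. Summation by parts gives
\begin{equation}\label{eq:kato}
\av{\sgn(y)\,\Delta y}\le0\qquad\text{if }y_0=y_n=0.
\end{equation}

A \emph{semi-discrete solution} is a solution $u_n(t,i)$, $1\le i\le n$, of
\[
u_n'(t,i)=n\big(f(p_i)-f(p_{i-1})\big),
\]
where $p_i(t):=n(u_n(t,i+1)-u_n(t,i))$ for $0<i<n$, and $p_0=p_n=0$. Its primitive $U_n(t,x):=\int_0^xu_n(t,\lceil ny\rceil)\,dy$ and its slopes $p$ satisfy
\begin{equation}\label{eq:discrete}
\partial_tU_n(t,i/n)=f(p_i),\qquad \Delta U_n=p,\qquad p'=\Delta f(p),\qquad TV(u_n)=\av{|p|}.
\end{equation}
The mean value of $u_n$ is constant. Together with the initial slopes, it determines $u_n$.

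\begin{thmbibl}[{\cite[Theorems 2.5 and 2.7]{GG}}]\label{thm:A}
Semi-discrete solutions exist for all $t\ge0$, and their $L^\infty$ norm and total variation are nonincreasing. If $n\to+\infty$ and these two quantities are bounded at $t=0$, then a subsequence converges in $C^0([0,T];L^2((0,1)))$ for every $T>0$.
\end{thmbibl}

Following~\cite{GP}, we call any such limit $u$ a \emph{generalized solution}. We always write
\[
U(t,x):=\int_0^xu(t,y)\,dy,\qquad v:=U_t.
\]

\begin{defn}[$uv$-evolutions \cite{GP}]
Let $\Omega$ be a bounded open interval. A pair $(u,v)$ is a $uv$-evolution in $[t_1,t_2]\times\Omega$ if $u\in W^{1,1}((t_1,t_2);L^1(\Omega))$ and, for almost every $t$,
\[
u(t)\in BV(\Omega),\qquad v(t)\in W^{1,1}_0(\Omega),\qquad u_t=v_x,\qquad v\,Du\ge0.
\]
\end{defn}

\begin{thmbibl}[{\cite[Section 4.3]{GP}}]\label{thm:B}
If $u$ is a generalized solution, then $(u,v)$ is a $uv$-evolution in $[t_1,t_2]\times(0,1)$ for all $0\le t_1<t_2$. Along the approximating sequence,
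\[
\int_{t_1}^{t_2}\av{\zeta\,p\,f(p)}\,dt\to\int_{t_1}^{t_2}dt\int_0^1\zeta v\,dDu(t)
\qquad\forall\zeta\in C^1([0,1]).
\]
\end{thmbibl}

\subsection{Relaxed solutions}

Assume (\ref{hp:strict}). Let $\alpha$ and $\beta$ be the inverses of the restrictions of $f$ to $\{|\sigma|\le\sigma_1\}$ and to $\{|\sigma|\ge\sigma_1\}$. We extend them by $\alpha(k)=\beta(k)=\pm\sigma_1$ for $\pm k\ge m$, and we set $\gamma:=\beta-\alpha$. The function $\alpha$ is nondecreasing and uniformly continuous. The functions $\beta$ and $\gamma$ are odd, continuous and nonincreasing on each of the half-lines $\pm k>0$, nonnegative for $k>0$, and they tend to $+\infty$ as $k\downarrow0$.

\begin{defn}[Relaxed solutions]\label{defn:relaxed}
Let $T_0\in(0,+\infty]$ and $u\in C^0([0,T_0);L^2((0,1)))$. Consider the relatively closed sets
\[
K^\pm:=\{(t,x)\in[0,T_0)\times[0,1]:\ \pm U(\cdot,x)\text{ is nondecreasing in }[0,t]\}.
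\]
We call $u$ a \emph{relaxed solution} if there are Borel functions $\theta^\pm:(0,T_0)\times(0,1)\to[0,1]$ such that the following conditions hold.
\begin{itemize}
\item[(R1)] $TV(u(t))$ is bounded, $U(t,1)$ is constant, and $U$ is $m$-Lipschitz in $t$.

\item[(R2)] The functions $\theta^\pm$ are nonincreasing and right-continuous in $t$, and $\theta^\pm=0$ outside $K^\pm\setminus K^\mp$.

\item[(R3)] $U$ is a viscosity solution of $U_{xx}=H(t,x,U_t)$, where
\[
H(t,x,k):=\alpha(k)+\theta^\pm(t,x)\gamma(k)\qquad\text{for }\pm k>0.
\]
This means the following. Let $\psi\in C^1(\re)$, $w\in W^{2,\infty}((0,1))$, $(t_0,x_0)\in(0,T_0)\times(0,1)$ and $k_0:=\psi'(t_0)$. If $U(t,x)-\psi(t)-w(x)$ has a local maximum at $(t_0,x_0)$, then
\begin{equation}\label{eq:sub}
\operatorname*{ess\,lim\,sup}_{(t,x)\to(t_0,x_0),\ k\downarrow k_0}\big(w''(x)-H(t,x,k)\big)\ge0,
\end{equation}
unless $k_0=0$ and $(t_0,x_0)\in K^-$. If it has a local minimum, then
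\begin{equation}\label{eq:super}
\operatorname*{ess\,lim\,inf}_{(t,x)\to(t_0,x_0),\ k\uparrow k_0}\big(w''(x)-H(t,x,k)\big)\le0,
\end{equation}
unless $k_0=0$ and $(t_0,x_0)\in K^+$.
\end{itemize}
\end{defn}

Essential limits are the usual way to handle measurable coefficients~\cite{CCKS}. The definition is invariant under $(u,\theta^+,\theta^-)\mapsto(-u,\theta^-,\theta^+)$, which exchanges (\ref{eq:sub}) and (\ref{eq:super}). This is what we mean below by ``symmetry''.

\subsection{Main results}

A measurable function $w$ \emph{visits} the open intervals $I_1,\dots,I_N$, possibly unbounded, if the set of points $x_1<\dots<x_N$ with $w(x_l)\in I_l$ for all $l$ has positive measure in $\re^N$. For $w\in BV$, it is equivalent to require continuity points $x_1\le\dots\le x_N$ with $w(x_l)\in I_l$.

The \emph{completed graph} $\Gamma(w)$ of $w\in BV$ is the closure of its graph, together with a vertical segment at each jump. It is a compact arc, which we orient from left to right. It \emph{meets} a finite sequence of numbers (or of intervals) if it contains points $P_1\le\dots\le P_N$ whose heights are those numbers (or lie in those intervals). We denote by $\mathcal N(w,c)$ the number of connected components of the part of $\Gamma(w)$ at height $c$.

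\begin{thm}[Monotonicity of level sets]\label{main:levels}
Every generalized solution $u$ has the following properties.
\begin{enumerate}
\item[(1)] If $u(t)$ visits $I_1,\dots,I_N$, then so does $u(s)$ for every $s\in[0,t]$.
\item[(2)] For every continuous $g:\re\to\re$, the quantities $\sup g(u(t))$ and $TV^\pm(g(u(t)))$ are nonincreasing in $t$.
\item[(3)] For every $c\in\re$, both $\mathcal N(u(t),c)$ and the number of sign changes of $u(t)-c$ are nonincreasing in $t$.
\end{enumerate}
\end{thm}

Infinite values are allowed. The monotonicity theorem of~\cite{GP} is statement~(2) with $g(\xi)=\pm\xi$.

Statements (1) and (2) fail for general $uv$-evolutions. Indeed, take the heat equation with a step datum with values $0$ and $1$, and $g(\xi)=\xi(1-\xi)$. What remains true is the following result, which implies~(3).

\begin{prop}[Level sets of $uv$-evolutions]\label{prop:uv}
Let $(u,v)$ be a $uv$-evolution in $[s,t]\times\Omega$, with $u(s)$ and $u(t)$ in $BV(\Omega)$. Then every finite sequence of numbers met by $\Gamma(u(t))$ is met by $\Gamma(u(s))$.
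\end{prop}

Our second main result is the characterization.

\begin{thm}[Characterization of generalized solutions]\label{main:char}
Assume (\ref{hp:strict}), and let $T_0\in(0,+\infty]$. A function is the restriction to $[0,T_0)$ of a generalized solution if and only if it is a relaxed solution.
\end{thm}

The fractions $\theta^\pm$ can be computed from $u$, except where $|v|=m$ and the two branches coincide.

\begin{prop}[Pointwise form of the equation]\label{prop:ae}
Assume (\ref{hp:strict}), and let $u$ be a relaxed solution. At almost every point,
\begin{equation}\label{eq:ae}
u_x=H(t,x,v)\ \text{ if }v\ne0,
\qquad\qquad
\theta^\pm=0\ \text{ if }\pm v\le0.
\end{equation}
In the model case, $\theta^++\theta^-$ thus coincides with (\ref{eq:Theta}) almost everywhere in $\{|v|<1/2\}$.
\end{prop}

For functions of class $C^1$, no test functions are needed.

\begin{cor}[Functions of class $C^1$]\label{cor:C1}
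Let $\varphi$ be given by (\ref{eq:model}), let $T_0<+\infty$, and let $u\in C^1([0,T_0]\times[0,1])$ have constant mean value.
\begin{enumerate}
\item[(1)] Suppose that $|v|<1/2$. Then $u$ is the restriction of a generalized solution if and only if $\Theta$ takes values in $[0,1]$, is nonincreasing in $t$, and at all interior points
\begin{equation}\label{eq:memory}
v(t,x)=0\quad\Longrightarrow\quad u_x(t,x)\,v(s,x)\ge0\quad\forall s\in[0,t].
\end{equation}
\item[(2)] If $u$ solves (\ref{eq:PM}) with Neumann boundary conditions, then $u$ is the restriction of a generalized solution.
\end{enumerate}
\end{cor}

\begin{rmk}[Scope]
The second condition in (\ref{hp:strict}) is used only to bound the total variation of the discrete data that we construct. This bound is what the definition in~\cite{GP} requires. We do not decide whether the data can also be chosen to converge strictly in $BV$, as required in~\cite{GG}.
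\end{rmk}

\section{Monotonicity of level sets}\label{sec:levels}

\subsection{Proof of Proposition~\ref{prop:uv}}

\begin{lemma}[Lyapunov functionals]\label{lemma:lyap}
Let $\psi_1,\dots,\psi_N\in C^2(\re)$ be nonnegative, convex and Lipschitz continuous, with $\psi_l\psi_{l+1}\equiv0$ for all $l<N$. Then
\[
F(t):=\int_{\Omega^N\cap\{x_1<\dots<x_N\}}\ \prod_{l=1}^N\psi_l(u(t,x_l))\,dx_1\cdots dx_N
\]
is nonincreasing along every $uv$-evolution.
\end{lemma}

\begin{proof}
For fixed $t$, set $L_1=R_N=1$ and
\[
L_{l+1}(x):=\int_{\Omega\cap\{y<x\}}L_l\,\psi_l(u)\,dy,
\qquad
R_{l-1}(x):=\int_{\Omega\cap\{y>x\}}R_l\,\psi_l(u)\,dy.
\]
These functions are nonnegative and belong to $W^{1,1}(\Omega)$. Since $F$ is a bounded multilinear form in the functions $\psi_l(u(t))\in L^1(\Omega)$, it is absolutely continuous, and
\[
F'(t)=\sum_{l=1}^N\int_\Omega L_lR_l\,\psi_l'(u)\,v_x\,dx.
\]
Where $\psi_{l\pm1}>0$, the function $\psi_l$ attains its minimum. Hence $\psi_l'\psi_{l\pm1}\equiv0$, and so $\psi_l'(u)(L_lR_l)_x=0$ almost everywhere. It follows that
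\[
F'(t)=\sum_l\int_\Omega\psi_l'(u)\,(L_lR_lv)_x\,dx=-\sum_l\int_\Omega L_lR_l\,v\,dD[\psi_l'(u)].
\]
By convexity and the chain rule in $BV$ \cite[Theorem 3.96]{AFP}, the measure $D[\psi_l'(u)]$ is $Du$ times a nonnegative function. Since $v\,Du\ge0$, we obtain $F'\le0$.
\end{proof}

\begin{lemma}[Leaving the vertical segments]\label{lemma:slide}
Let $w\in BV(\Omega)$, and let $I_1,\dots,I_N$ be open intervals with $I_l\cap I_{l+1}=\emptyset$. Assume that no $I_l$ is contained in the set of heights of a vertical segment of $\Gamma(w)$. If $\Gamma(w)$ meets these intervals, then $w$ visits them.
\end{lemma}

\begin{proof}
Take $P_1<\dots<P_N$ on $\Gamma(w)$ with heights in $I_1,\dots,I_N$. If $P_l$ lies on a vertical segment, we can slide it to one of the endpoints while its height stays in $I_l$. It cannot cross $P_{l\pm1}$, whose heights are not in $I_l$. Now all the points lie in the closure of the graph, and we can approximate them by points of the graph at which $w$ is continuous.
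\end{proof}

We can now prove Proposition~\ref{prop:uv}. Let $c_1,\dots,c_J$ be met by $\Gamma(u(t))$. If $u(t)$ is constant, its value is the mean of $u(s)$, which is a height of $\Gamma(u(s))$. Otherwise we may assume, after inserting one more term, that the sequence is not constant.

Let $d_1,\dots,d_N$ be the endpoints of its maximal monotone runs. They are alternately peaks and valleys. Set $I_l:=(d_l-\ep,+\infty)$ for peaks and $I_l:=(-\infty,d_l+\ep)$ for valleys. For small $\ep>0$ consecutive half-lines are disjoint, and $u(t)$ visits them by Lemma~\ref{lemma:slide}. Apply Lemma~\ref{lemma:lyap} with $\{\psi_l>0\}=I_l$. Since $F(s)\ge F(t)>0$, also $u(s)$ visits them.

Letting $\ep\to0$, by compactness we find points $P_1\le\dots\le P_N$ on $\Gamma(u(s))$ whose heights are at least $d_l$ for peaks and at most $d_l$ for valleys. By the intermediate value theorem, the arc from $P_l$ to $P_{l+1}$ meets every monotone sequence going from $d_l$ to $d_{l+1}$. Hence $\Gamma(u(s))$ meets $c_1,\dots,c_J$.\qed

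\subsection{Proof of Theorem~\ref{main:levels}}

Here and in Section~\ref{sec:suff} we use primitives of nondecreasing functions of the flux. They are space-dependent versions of the entropies of Novick-Cohen and Pego~\cite{NCP} and Plotnikov~\cite{Plotnikov}.

\begin{lemma}[No flux crosses a jump]\label{lemma:jump}
Let $u$ be a generalized solution, let $s\ge0$, and let $x_0$ be a jump point of $u(s)$. Then there exists $\delta>0$ such that $v(t,x_0)=0$ for almost every $t\in(s,s+\delta)$.
\end{lemma}

\begin{proof}
Let $M$ bound the total variation of the approximating solutions, and set $J(t):=Du(t)(\{x_0\})$. We first show that $J(t)\ne0$ in a right neighborhood of $s$.

For $\lambda\in\{1,1/2,1/3,\dots\}$ set
\[
Q_\lambda(\sigma):=\int_0^{|\sigma|}\min\{2,f(\xi)/\lambda\}\,d\xi.
\]
This function is sublinear and $\av{|p(s)|}\le M$, so the step functions $Q_\lambda(p(s))$ are equi-integrable. Along a subsequence they converge weakly in $L^1$, for every $\lambda$. The limits increase as $\lambda\downarrow0$ and have integral at most $2M$. Hence they are all bounded by one function $q\in L^1((0,1))$.

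Take $\zeta,\omega\in C_c^\infty((0,1))$ with $0\le\zeta\le1$ and $|\omega|\le1$. Let $\Psi$ be the convex function with $\Psi(0)=0$ and $\Psi'(\xi)=\max\{-1,\min\{\xi,1\}\}$, and set
\[
G_i(\sigma):=\int_0^\sigma\Psi'\big(f(\xi)/\lambda-\omega_i\big)\,d\xi,
\qquad y:=f(p)/\lambda-\omega.
\]
Since $\Psi'(-\omega_i)=-\omega_i$, we have $0\le G_i(\sigma)+\omega_i\sigma\le Q_\lambda(\sigma)$. Convexity gives $\Psi'(y)\Delta y\le\Delta\Psi(y)$, and $0\le\lambda\Psi(y)\le m+\lambda$. Summing by parts, we find
\[
\frac{d}{dt}\av{\zeta G(p)}=\lambda\av{\zeta\Psi'(y)(\Delta y+\Delta\omega)}
\le(m+\lambda)\|\zeta''\|_\infty+\lambda\|\omega''\|_\infty.
\]
Therefore, for $t>s$,
\[
\av{\zeta\omega\,(p(s)-p(t))}\le\av{\zeta Q_\lambda(p(s))}+(t-s)\big[(m+\lambda)\|\zeta''\|_\infty+\lambda\|\omega''\|_\infty\big].
\]
We let $n\to+\infty$, then $\lambda\to0$, and finally we take the supremum over $\omega$. This gives
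\[
\int_0^1\zeta\,d|Du(s)-Du(t)|\le\int_0^1\zeta q\,dx+m\|\zeta''\|_\infty(t-s).
\]
Choosing $\zeta$ with $\zeta(x_0)=1$ and $\int\zeta q<|J(s)|$, we see that $J\ne0$ in some interval $(s,s+\delta)$.

For every $\ep>0$ there is $C_\ep$ such that $\sigma f(\sigma)\le\ep|\sigma|+C_\ep$. By Theorem~\ref{thm:B}, every $\zeta$ as above with $\zeta(x_0)=1$ satisfies
\[
\int_s^{s+\delta}v(t,x_0)J(t)\,dt\le\delta\Big(\ep M+C_\ep\int_0^1\zeta\,dx\Big).
\]
The integrand on the left is nonnegative, and the right-hand side can be made arbitrarily small. The conclusion follows.
\end{proof}

\step{Statement (1)}
Suppose that $u$ visits $I_1,\dots,I_N$ at some given time. We shrink the intervals around values taken at continuity points, and we delete consecutive repetitions. Thus we may assume that they all have the same length $d$, and that consecutive ones are disjoint.

Let $E$ be the set of times at which $u$ does not visit these intervals. It is closed, by continuity in $L^2$ and Fatou's lemma. It is enough to show that $E$ contains a right neighborhood of each of its points, because then $s\in E$ implies $[s,+\infty)\subseteq E$.

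Let $s\in E$. The finitely many jumps of $u(s)$ of size at least $d$ divide $(0,1)$ into open intervals $\Omega$. By Lemma~\ref{lemma:jump}, there is $\delta>0$ such that $(u,v)$ is a $uv$-evolution in each set $[s,s+\delta]\times\Omega$.

Suppose that $u(t)$ visits $I_1,\dots,I_N$ for some $t\in(s,s+\delta]$. Then the list splits into consecutive groups, each visited by $u(t)|_\Omega$ for one $\Omega$, in the order of the intervals $\Omega$. By Proposition~\ref{prop:uv}, each group is met by $\Gamma(u(s)|_\Omega)$. The jumps of $u(s)|_\Omega$ are smaller than $d$, so by Lemma~\ref{lemma:slide} the group is visited by $u(s)|_\Omega$. Joining the groups, we contradict $s\in E$.

\step{Statements (2) and (3)}
By left-continuity, the quantities in (2) can be computed using only continuity points of $u(t)$. Hence (2) follows from (1), applied to small intervals around the values at such points. The claim on sign changes is (1) for alternating half-lines. Finally, $\mathcal N(w,c)\ge N$ if and only if $\Gamma(w)$ meets a sequence $c,d_1,c,\dots,d_{N-1},c$ with all $d_l\ne c$. So the claim on $\mathcal N$ follows from Proposition~\ref{prop:uv}.\qed

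\section{Generalized solutions are relaxed solutions}\label{sec:nec}

From now on we assume (\ref{hp:strict}). We say that a property holds \emph{near $x_0$} if it holds for all large $n$ and all indices $i$ with $i/n$ in a fixed neighborhood of $x_0$.

\subsection{Two properties of the scheme}

The first property is a slight variant of the preservation of subcritical regions in~\cite{GG}.

\begin{lemma}\label{lemma:inv}
Each of the inequalities $\pm p_i\le\sigma_1$ and $\pm p_i<\sigma_1$ is preserved forward in time.
\end{lemma}

\begin{proof}
By (\ref{eq:discrete}), $p_i'\le2n^2(m-f(p_i))\le C_n|p_i-\sigma_1|$. We compare $p_i-\sigma_1$ with the solutions of $\xi'=C_n|\xi|$, and we argue in the same way for $-p_i$.
\end{proof}

\begin{lemma}[Envelopes]\label{lemma:env}
Let $I$ be a compact time interval, and let $U_n\to W$ uniformly in $I\times[0,1]$. Let $\psi\in C^1(\re)$ and
\[
A(x):=\max_{t\in I}\,(W(t,x)-\psi(t)).
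\]
Assume that for some $x_0\in(0,1)$ the maximum is attained only at $t_0$. Call $(t,i)$ a \emph{contact pair} if $t$ maximizes $U_n(\cdot,i/n)-\psi$ in $I$.
\begin{enumerate}
\item[(1)] For every $\delta>0$, contact pairs near $x_0$ satisfy $|t-t_0|<\delta$.
\item[(2)] Let $h_n\rightharpoonup h$ weakly* in $L^\infty$. If $p_i(t)\ge h_{n,i}$ for all contact pairs near $x_0$, then $A''\ge h$ as distributions in a neighborhood of $x_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from compactness. For the second one, the functions $A_n:=\max_{I}(U_n-\psi)$ converge uniformly to $A$, and at a contact pair $(\Delta A_n)_i\ge(\Delta U_n(t))_i=p_i(t)$. We multiply by a nonnegative test function, sum by parts, and pass to the limit.
\end{proof}

\subsection{Proof of Theorem~\ref{main:char}: necessity}

Let $u$ be a limit of semi-discrete solutions with $TV(u_n)\le M$. Then $U_n\to U$ locally uniformly, and (R1) follows from (\ref{eq:discrete}).

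\step{The fractions $\theta^\pm$}
Let $\chi_n^\pm(t)$ be the indicator function of $\{i:\pm p_i(t)>\sigma_1\}$. It is nonincreasing in $t$ by Lemma~\ref{lemma:inv}. Along a subsequence, $\chi_n^\pm(q)\rightharpoonup\theta_q^\pm$ weakly* for every rational $q>0$.

If $p_i(t)>\sigma_1$, then $p_i>\sigma_1$ in $[0,t]$, and $U_n(\cdot,i/n)$ is increasing there. By uniform convergence and symmetry,
\begin{equation}\label{eq:nophase}
(t,x_0)\notin K^\pm\quad\Longrightarrow\quad\chi_n^\pm(t)=0\text{ near }x_0.
\end{equation}

Next we show that $\theta^+_q=0$ almost everywhere in $E:=\{x:(q,x)\in K^-\}$. Let $\Lambda>\sigma_1$. Suppose that $p_i(q)>\sigma_1$ and that the average of $p_i$ in $[0,q]$ is at most $\Lambda$. Then $p_i\le2\Lambda$ for at least half of the time, so
\[
U_n(q,i/n)-U_n(0,i/n)\ge qf(2\Lambda)/2>0.
\]
For large $n$ this is impossible within distance $1/n$ of $E$. At most $nM/\Lambda$ indices have average greater than $\Lambda$. Hence $\int_E\theta^+_q\le M/\Lambda$, and we let $\Lambda\to+\infty$. The same argument applies to $\theta_q^-$.

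We set all the functions $\theta_q^\pm$ equal to zero on a suitable null set, and define $\theta^\pm(t,x):=\sup_{q>t}\theta^\pm_q(x)$. Then (R2) holds. By monotonicity, $\chi_n^\pm(t)\rightharpoonup\theta^\pm(t,\cdot)$ for all but countably many $t$.

\step{The viscosity inequalities}
By symmetry it is enough to prove (\ref{eq:sub}). Suppose that it fails at a local maximum which is not exempted in (R3). Then, for some $\delta>0$, we have $w''\le H-2\delta$ almost everywhere for $(t,x)$ close to $(t_0,x_0)$ and $k>k_0$ close to $k_0$. By Fubini's theorem we can fix $t_1$ and $k_1>k_0$ such that
\[
w''\le H(t_1,\cdot,k_1)-2\delta\quad\text{almost everywhere around }x_0,
\]
the functions $\chi_n^\pm(t_1)$ converge to $\theta^\pm(t_1,\cdot)$, and $\alpha(k_1)<\alpha(k_0)+\delta$. If $k_0\ge0$, we take $t_1>t_0$ and set $\chi:=\chi_n^+(t_1)$. If $k_0<0$, we take $t_1<t_0$ and $k_1<0$, and set $\chi:=\chi_n^-(t_1)$.

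We add $(t-t_0)^2$ to $\psi$ and apply Lemma~\ref{lemma:env} in a small interval centered at $t_0$. The function $A-w$ has a local maximum at $x_0$. Contact pairs near $x_0$ satisfy $f(p_i(t))=\psi'(t)<k_1$ and $\alpha(\psi'(t))>\alpha(k_1)-\delta$. In particular, $p_i(t)\ge-\sigma_1$ implies $p_i(t)\ge\alpha(k_1)-\delta$. We claim that
\begin{equation}\label{eq:nec}
p_i(t)\ge\alpha(k_1)+\chi_i\gamma(k_1)-\delta.
\end{equation}
\begin{itemize}
\item Let $k_0\ge0$. Then $(t_0,x_0)\notin K^-$. For $k_0=0$ this is assumed, and for $k_0>0$ it holds because $U(s,x_0)<U(t_0,x_0)$ just before $t_0$. By (\ref{eq:nophase}), applied at a time slightly smaller than $t_0$, we have $p_i(t)\ge-\sigma_1$. This proves (\ref{eq:nec}) if $\chi_i=0$. If $\chi_i=1$, then $p_i(t)=\beta(\psi'(t))\ge\beta(k_1)$.

\item Let $k_0<0$. If $p_i(t)\ge-\sigma_1$, then (\ref{eq:nec}) holds because $\gamma(k_1)\le0$. Otherwise $\chi_i=1$, and again $p_i(t)=\beta(\psi'(t))\ge\beta(k_1)$.
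\end{itemize}
Lemma~\ref{lemma:env} now gives $(A-w)''\ge\delta$ around $x_0$, which is impossible at a local maximum.\qed

\subsection{Proof of Proposition~\ref{prop:ae}}

\step{A Taylor expansion}
Set $Q_r:=(t_0-r^2,t_0+r^2)\times(x_0-r,x_0+r)$. For almost every $(t_0,x_0)$, the function $u(t_0)$ has a derivative $q_0$ at $x_0$. Moreover, by Lebesgue's differentiation theorem on parabolic cylinders,
\[
\int_{Q_r}|v-v_0|+|U_{xx}-q_0|(Q_r)=o(r^3),
\]
where $v_0:=v(t_0,x_0)$ and $U_{xx}=dt\otimes Du(t)$. We claim that at such a point
\begin{equation}\label{eq:taylor}
U(t,x)=U(t_0,x_0)+v_0(t-t_0)+u(t_0,x_0)(x-x_0)+\frac{q_0}2(x-x_0)^2+E(t,x),
\end{equation}
with $E=o(|t-t_0|+|x-x_0|^2)$.

Consider $E_r(s,y):=r^{-2}E(t_0+r^2s,x_0+ry)$ in $(-1,1)^2$. We have $E_r(0,\cdot)\to0$ uniformly and $\partial_sE_r\to0$ in $L^1$, so $E_r\to0$ in $L^1$. The mass of $\partial_{yy}E_r$ also tends to $0$. On an interval, the $L^\infty$ norm of a function is controlled by its $L^1$ norm and by the mass of its second derivative. Hence $\int_{-1}^1\|E_r(s,\cdot)\|_\infty\,ds\to0$. The integrand is $2m$-Lipschitz in $s$, so $E_r\to0$ uniformly, as claimed.

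\step{Testing the equation}
We may also assume that $\theta^\pm(\cdot,x_0)$ are continuous at $t_0$, and that $x_0$ is a Lebesgue point of $\theta^\pm(t_1,\cdot)$ for all rational $t_1$. We show that, unless $v_0=0$ and $(t_0,x_0)\in K^-$,
\begin{equation}\label{eq:ae-sub}
q_0\ge\lim_{k\downarrow v_0}H(t_0,x_0,k).
\end{equation}
Suppose not, and consider
\[
h(x):=\alpha(v_0)+\theta^\pm(t_1,x)\gamma(k_1)-\delta,
\]
with $t_1$ rational, $k_1>v_0$ and $\delta>0$. If $v_0\ge0$, we use the plus sign and $t_1>t_0$. If $v_0<0$, we use the minus sign, $t_1<t_0$ and $k_1<0$. We can choose the parameters so that $h(x_0)>q_0$. By monotonicity, $h(x)\le H(t,x,k)-\delta$ for $t$ close to $t_0$ and $v_0<k<k_1$.

Let $w''=h$ and $w'(x_0)=u(t_0,x_0)$. Since $x_0$ is a Lebesgue point of $h$, expansion (\ref{eq:taylor}) gives
\[
U(t,x)-w(x)\le U(t_0,x_0)-w(x_0)+v_0(t-t_0)+o(|t-t_0|),
\]
uniformly for $x$ close to $x_0$. The right-hand side is bounded from above by a $C^1$ function $\psi(t)$, with equality at $t_0$ and $\psi'(t_0)=v_0$. This contradicts (\ref{eq:sub}).

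For $v_0\ne0$, inequality (\ref{eq:ae-sub}) and its symmetric version give $q_0=H(t_0,x_0,v_0)$. If $\theta^+(t_0,x_0)>0$, then $(t_0,x_0)\in K^+\setminus K^-$, and so $v_0\ge0$. The value $v_0=0$ is excluded, since (\ref{eq:ae-sub}) would give $q_0=+\infty$. By symmetry, this proves (\ref{eq:ae}).

In the model case $\alpha(k)=(1-\sqrt{1-4k^2})/(2k)$ and $\gamma(k)=\sqrt{1-4k^2}/k$, which gives (\ref{eq:Theta}).\qed

\section{Relaxed solutions are generalized solutions}\label{sec:suff}

\begin{prop}\label{prop:approx}
Let $u$ be a relaxed solution with $TV(u(t))\le M$, and let $0<a<T<T_0$. There is a sequence of semi-discrete solutions starting at time $a$, with $n\to+\infty$ and with the same mean value as $u$, such that $U_n\to U$ uniformly in $[a,T]\times[0,1]$ and
\[
\limsup TV(u_n(a))\le3M+6\sigma_1+1.
\]
\end{prop}

This implies the sufficiency part of Theorem~\ref{main:char}, because the bound does not depend on $a$ and $T$. Indeed, we take a diagonal sequence with $a\to0$ and $T\to T_0$, and we translate each solution so that it starts at time $0$. By Theorem~\ref{thm:A}, a subsequence converges to a generalized solution, whose primitive is $U$ for $t<T_0$.

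We now prove Proposition~\ref{prop:approx}. We fix $T_1\in(T,T_0)$ and set
\[
b:=a/2,\qquad z(x):=U(b,x)-U(0,x).
\]
The function $z$ vanishes at $0$ and $1$, and it has a Lipschitz constant $L\ge1$. By (R2), if $t\ge b$ and $\theta^\pm(t,x)>0$, then $\pm z(x)>0$. We also note that $\av{|\Delta U(t)|}\le M$ for all $t$ and $n$.

\subsection{Construction of the discrete solutions}

\step{Signs and lifetimes}
For each $j\ge1$ choose a multiple $N_j$ of $4$, in such a way that $\beta(j^{-3})/N_j\to0$, and set $n:=jN_j$. Divide $(0,1]$ into $j$ half-open \emph{blocks} of length $1/j$, each containing $N_j$ grid points. We give each index $0<i<n$ a sign $e_i=\pm1$ and a lifetime $\ell_i\in[0,T_1]$, as follows.
\begin{itemize}
\item The points at one quarter and at three quarters of a block $B$ are called \emph{seeds}. They have signs $+1$ and $-1$, respectively. The lifetime of the seed with sign $\pm1$ is the largest $t\le T_1$ such that $\{t\}\times\overline B$ intersects $K^\pm$.

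\item If $\pm z\ge4L/j$ in $B$, and the $\nu$-th grid point of $B$ is not a seed, then this point has sign $\pm1$ and lifetime
\[
\sup\Big\{t\in(0,T_1]:\ j\int_B\theta^\pm(t,x)\,dx>\frac{\nu}{N_j}\Big\}
\qquad(\sup\emptyset:=0).
\]

\item All other points have lifetime $0$ and an arbitrary sign.
\end{itemize}
For $t\in(b,T_1)$ and $x\in(0,1)$, the following properties hold as $j\to+\infty$.
\begin{itemize}
\item[(L1)] The indicator function of $\{i:e_i=\pm1,\ \ell_i>t\}$ converges weakly* to $\theta^\pm(t,\cdot)$.
\item[(L2)] If $(t,x)\in K^\pm$, there is an index with $|i/n-x|\le1/j$, $e_i=\pm1$ and $\ell_i\ge t$.
\item[(L3)] If $(t,x)\notin K^\pm$, all indices near $x$ with $e_i=\pm1$ have $\ell_i\le t$.
\end{itemize}
To check (L1), note that the averages of the two functions differ by $O(1/N_j)$ on each block where $|z|\ge4L/j$. On the other blocks only seeds are counted, and the total integral of $\theta^\pm(t,\cdot)$ is at most the measure of $\{0<|z|\le5L/j\}$, which tends to $0$. Property (L2) is provided by the seeds. Property (L3) holds because $K^\pm$ is closed, and an index of $B$ with $e_i=\pm1$ and $\ell_i>t$ exists only if $\{t\}\times\overline B$ intersects $K^\pm$.

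\step{The feedback rule}
Consider a semi-discrete solution in $[a,T]$ with the same mean value as $u$. Let
\[
Z_i(t):=U_n(t,i/n)-U(t,i/n)
\]
be the error, extended continuously by constants outside $[a,T]$. It is $2m$-Lipschitz in $t$, and $Z_0=Z_n=0$. We set
\[
\rho(\xi):=\max\Big\{-b,\min\Big\{\frac{\xi}{4m},b\Big\}\Big\},
\qquad
\tau_i:=\ell_i+e_i\,\rho(Z_i(\ell_i)),
\]
and we let $\hat\tau_i$ be the point of $[a,T]$ closest to $\tau_i$. We require that, for all $0<i<n$,
\begin{equation}\label{eq:shoot}
\begin{split}
e_i\,p_i(\hat\tau_i)=\sigma_1&+n^2\min\big\{1,\ (\tau_i-T)_+\,(e_iZ_i(T))_+\big\}\\
&-\min\big\{2\sigma_1,\ n\,(a-\tau_i)_+\,(e_iZ_i(a))_-\big\}.
\end{split}
\end{equation}

If $\tau_i\in[a,T]$, this says that the slope $p_i$ is critical at time $\tau_i$. Where $U_n>U$, large positive slopes last longer than planned, and large negative slopes disappear earlier. This makes $U_n$ more convex, and will exclude a positive maximum of the error in the limit. The two correction terms play the same role at times $T$ and $a$.

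A solution satisfying (\ref{eq:shoot}) exists. Indeed, all the quantities above depend continuously on $P:=p(a)\in\re^{n-1}$. Let $q_i$ be the right-hand side of (\ref{eq:shoot}). Then (\ref{eq:shoot}) says that $P$ is a fixed point of the map with components
\[
e_iq_i+p_i(a)-p_i(\hat\tau_i).
\]
This map is continuous, and it is bounded because $|p_i'|\le4mn^2$. So Brouwer's theorem applies. From now on $u_n$ is such a solution.

Lemma~\ref{lemma:inv} and (\ref{eq:shoot}) give the following properties.
\begin{itemize}
\item[(P1)] If $\tau_i\ge a$, then $e_ip_i\ge\sigma_1$ in $[a,\hat\tau_i]$.
\item[(P2)] If $\tau_i\le T$, then $|p_i|\le\sigma_1$ in $[\hat\tau_i,T]$.
\item[(P3)] In all cases, $e_ip_i\ge-\sigma_1$ in $[a,T]$.
\item[(P4)] If $|p_i(T)|>\sigma_1$, then $p_i(T)Z_i(T)>0$.
\end{itemize}

\subsection{A first bound on the total variation}

\step{The final time}
By (P4), $|p(T)|\le\sgn(Z(T))\,p(T)+2\sigma_1$. Since $p=\Delta Z+\Delta U$, inequality (\ref{eq:kato}) gives
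\begin{equation}\label{eq:TV-T}
\av{|p(T)|}\le M+2\sigma_1.
\end{equation}

\step{An integrable weight}
For $\lambda>0$ let $g_\lambda:=(\theta^++\theta^-)(b,\cdot)\,\beta(\lambda|z|)$ where $z\ne0$, and $g_\lambda:=0$ elsewhere. We claim that $g_\lambda\in L^1((0,1))$.

By Proposition~\ref{prop:ae}, for almost every $x$ with $\theta^+(b,x)>0$ and almost every $t<b$ we have $v>0$ and $u_x\ge\theta^+(b,x)\beta(v)$. Since $\int_0^bv\,dt=z(x)$, we have $v\le2z(x)/b$ on at least half of $(0,b)$. Together with the symmetric statement, this gives $\int g_{2/b}\le2M$.

By (\ref{hp:strict}), there is $c\in(0,1)$ such that $f(2\sigma)\le cf(\sigma)$ for all $\sigma\ge\sigma_1$. Hence $\beta(ck)\le2\beta(k)$ for all $k>0$, and the claim follows for every $\lambda$.

\step{A comparison flux}
Let $y$ be the grid function obtained by sampling
\[
(z-L/j)_+-(-z-L/j)_++j^{-2}\sin(2\pi jx).
\]
Then $y_0=y_n=0$. Each of the two functions $Y=(\pm z-L/j)_+$ satisfies $\Delta Y\ge-|\Delta z|$ and $\av{\Delta Y}\le0$, so that $\av{|\Delta Y|}\le2\av{|\Delta z|}\le4M$. Thus
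\[
\av{|\Delta y|}\le C_0:=8M+4\pi^2.
\]

Let $S:=\{i:|p_i(a)|>\sigma_1\}$. If $i\in S$, then $e_ip_i(a)>\sigma_1$ by (P3), and $\tau_i>a$ by (P2). Hence $\ell_i>b$. If $B$ is the block of $i$, it follows that $e_iz\ge0$ somewhere in $\overline B$. Therefore, for $i\in S$,
\begin{equation}\label{eq:y}
e_iz_i\ge-L/j,
\qquad
e_iy_i\ge
\begin{cases}
j^{-2}&\text{if $i$ is a seed},\\
\frac14\sup_B|z|&\text{otherwise}.
\end{cases}
\end{equation}

\step{The initial time}
Set $\lambda:=1/(C_0T)$ and
\[
G_i(\sigma):=\int_0^\sigma\sgn\big(f(\xi)-\lambda y_i\big)\,d\xi.
\]
By (\ref{eq:kato}), applied to $f(p)-\lambda y$, we have $\frac d{dt}\av{G(p)}\le\lambda C_0$ for almost every $t$. Since $|G_i(\sigma)|\le|\sigma|$, we obtain
\[
-\av{|p(T)|}\le\av{G(p(a))}+1.
\]
For $i\notin S$ we have $G_i(p_i(a))\le2\sigma_1-|p_i(a)|$. For $i\in S$, the numbers $y_i$ and $p_i(a)$ have the same sign, and so
\[
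G_i(p_i(a))\le2\min\{|p_i(a)|,\beta(\lambda|y_i|)\}-|p_i(a)|.
\]
Using (\ref{eq:TV-T}), we conclude that
\begin{equation}\label{eq:TV-a}
\av{|p(a)|}\le M+4\sigma_1+1+2\Sigma_j,
\qquad
\Sigma_j:=\frac1n\sum_{i\in S}\min\{|p_i(a)|,\beta(\lambda|y_i|)\}.
\end{equation}

By (\ref{eq:y}), the seeds contribute to $\Sigma_j$ at most $2\beta(\lambda j^{-2})/N_j$, which tends to $0$. A block $B$ contains at most $n\int_B(\theta^++\theta^-)(b,x)\,dx$ other indices of $S$. By (\ref{eq:y}) again, these contribute at most $\int_Bg_{\lambda/4}$.

Hence $\Sigma_j$ is bounded. By Theorem~\ref{thm:A} and (\ref{eq:discrete}), the functions $U_n$ are equi-Lipschitz. Along a subsequence they converge uniformly in $[a,T]\times[0,1]$ to a function $W$, which equals $U$ for $x\in\{0,1\}$.

\subsection{Identification of the limit}

We prove that $W=U$. By symmetry, it is enough to exclude that $\max(W-U)=4\eta>0$.

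\step{Doubling the time variable}
Choose $\kappa>0$ such that $\kappa T\le\eta$ and $\alpha$ oscillates by at most $\eta/2$ on intervals of length $2\kappa$. Choose $r>0$ such that
\[
2r<\min\{b,T_1-T\},\qquad 5mr\le\eta,\qquad 3r\le\rho(\eta),
\]
and set $\ep:=r/(2m)$. Let $(t_*,s_*,x_*)$ maximize
\[
\Phi(t,s,x):=W(t,x)-U(s,x)-\frac{(t-s)^2}{2\ep}-\kappa(T-t)-\eta x(1-x)
\]
in $[a,T]\times[0,T_1]\times[0,1]$. The maximum is greater than $2\eta$, so $x_*\in(0,1)$. Comparison with $(t_*,t_*,x_*)$ gives $|t_*-s_*|\le r$.

Set $t_1:=t_*-2r$ and $t_2:=t_*+2r$, so that $b<t_1<s_*<t_2<T_1$. The Lipschitz bounds in time show that $Z_i>\eta$ in $[t_1,t_2]$ near $x_*$. Moreover, the map $t\mapsto t+e_i\rho(Z_i(t))$ is strictly increasing. Hence, near $x_*$,
\begin{equation}\label{eq:shift}
\begin{aligned}
e_i=+1,\ \ \ell_i>t_1&\quad\Longrightarrow\quad\tau_i>t_*+r,\\
e_i=-1,\ \ \ell_i\le t_2&\quad\Longrightarrow\quad\tau_i\le t_*-r.
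\end{aligned}
\end{equation}

With $k_*:=(t_*-s_*)/\ep$, define
\begin{align*}
\psi_1(t)&:=(k_*-\kappa)(t-t_*)+\tfrac2\ep(t-t_*)^2,
&A_1(x)&:=\max_{t\in[a,T]}(W(t,x)-\psi_1(t)),\\
\psi_2(s)&:=k_*(s-s_*)-\tfrac2\ep(s-s_*)^2,
&A_2(x)&:=\min_{s\in[0,T_1]}(U(s,x)-\psi_2(s)).
\end{align*}
Expanding the square in $\Phi$, we find a constant $C$ such that
\[
(W-\psi_1)(t,x)-(U-\psi_2)(s,x)-\eta x(1-x)\le\Phi+C-\frac{(t-t_*)^2+(s-s_*)^2}{\ep},
\]
with equality for $(t,s)=(t_*,s_*)$. Therefore the extrema defining $A_1(x_*)$ and $A_2(x_*)$ are attained only at $t_*$ and $s_*$, and
\begin{equation}\label{eq:max}
A_1(x)-A_2(x)-\eta x(1-x)\quad\text{has a maximum at }x_*.
\end{equation}

Fix $k_1\in(k_*-\kappa,k_*)$, with $k_1>0$ if $k_*>0$, and set
\[
h(x):=
\begin{cases}
H(t_1,x,k_1)&\text{if }k_*>0,\\
H(t_2,x,k_1)&\text{if }k_*\le0.
\end{cases}
\]
We will prove that, as distributions in a neighborhood of $x_*$,
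\begin{equation}\label{eq:goal}
A_1''\ge h-\eta/2
\qquad\text{and}\qquad
A_2''\le h+\eta.
\end{equation}
The function in (\ref{eq:max}) then has second derivative at least $\eta/2$, which is the required contradiction.

\step{Slopes at contact pairs}
We apply Lemma~\ref{lemma:env} with $I=[a,T]$ and $\psi=\psi_1$. Contact pairs $(t,i)$ near $x_*$ satisfy $|t-t_*|<r/2$ and $k_*-2\kappa<\psi_1'(t)<k_1$. By maximality,
\begin{equation}\label{eq:onesided}
f(p_i(t))>k_*-2\kappa\ \text{ if }t>a,
\qquad\qquad
f(p_i(t))<k_1\ \text{ if }t<T.
\end{equation}
They have the following three properties.
\begin{itemize}
\item[(C1)] \emph{If $e_i=+1$ or $\ell_i\le t_2$, then $p_i(t)\ge\alpha(k_1)-\eta/2$.}

By (P2), (P3) and (\ref{eq:shift}), we have $p_i(t)\ge-\sigma_1$. If $t>a$, then (\ref{eq:onesided}) gives $p_i(t)\ge\alpha(k_*-2\kappa)$, which is enough.

If $t=a$, then $Z_i(a)>\eta$, and we show that $p_i(a)\ge\sigma_1$. For $e_i=+1$, the last term in (\ref{eq:shoot}) vanishes, and we conclude by Lemma~\ref{lemma:inv}. For $e_i=-1$ we have $a-\tau_i>r/2$, so that for large $n$ condition (\ref{eq:shoot}) reads $-p_i(a)=-\sigma_1$.

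\item[(C2)] \emph{If $e_i=+1$ and $\ell_i>t_1$, then $k_1>0$ and $p_i(t)\ge\beta(k_1)$.}

By (P1) and (\ref{eq:shift}), we have $p_i(t)\ge\sigma_1$. If $t=T$, then (\ref{eq:shoot}) gives $p_i(T)\ge n^2\min\{1,r\eta/2\}$, which contradicts (\ref{eq:TV-T}) for large $n$. So $t<T$, and $0<f(p_i(t))<k_1$.

\item[(C3)] \emph{If $k_1<0$, then $p_i(t)\ge\beta(k_1)$.}

This is clear if $p_i(t)\ge-\sigma_1$. Otherwise $t<T$ by (P4), because $Z_i(t)>0$. Hence $f(p_i(t))<k_1<0$, and the claim follows from the monotonicity of $\beta$.
\end{itemize}

\step{The estimate on $A_1$}
Suppose first that $k_*>0$. Then $U(s,x_*)>U(s_*,x_*)$ just after $s_*$, so $(t_2,x_*)\notin K^-$. By (L3), property (C1) applies to all indices near $x_*$. Together with (C2), it gives
\begin{equation}\label{eq:contact}
p_i(t)\ge\alpha(k_1)+\chi_i\gamma(k_1)-\eta/2,
\end{equation}
where $\chi$ is the indicator function of $\{e_i=+1,\ \ell_i>t_1\}$.

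If $k_*\le0$, then (C1) and (C3) give (\ref{eq:contact}) with $\chi$ the indicator function of $\{e_i=-1,\ \ell_i>t_2\}$. In both cases, (L1) and Lemma~\ref{lemma:env} yield the first inequality in (\ref{eq:goal}).

We also record a consequence of (L2) and (C2):
\begin{equation}\label{eq:notK}
k_*\le0\quad\Longrightarrow\quad(s_*,x_*)\notin K^+.
\end{equation}

\step{The estimate on $A_2$}
Let $w''=h+\eta$, and let $J$ be a small open interval around $x_*$. Suppose that $A_2-w$ is not concave in $J$. After adding an affine function to $w$, we may assume that $A_2-w$ has a local minimum at some $x_0\in J$. Let $s_0$ attain the minimum defining $A_2(x_0)$, and let $k_0:=\psi_2'(s_0)$. Then $U-\psi_2-w$ has a local minimum at $(s_0,x_0)$.

If $J$ is small enough, then $s_0$ is close to $s_*$. Hence $t_1<s_0<t_2$ and $k_1<k_0<k_1+2\kappa$. If $k_*>0$, then $k_0>0$. If $k_*\le0$, then $(s_0,x_0)\notin K^+$ by (\ref{eq:notK}). In both cases (\ref{eq:super}) must hold.

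On the other hand, for $(t,x)$ close to $(s_0,x_0)$ and $k<k_0$ close to $k_0$, we have
\[
H(t,x,k)\le h(x)+\eta/2.
\]
If $k$ and $k_1$ have the same sign, this follows from the choice of $\kappa$ and the monotonicity of $\gamma$ and $\theta^\pm$. The only other case is $k_1<0<k_0$. Then $(s_0,x_0)\notin K^+$, and also $(t_2,x_0)\notin K^-$ because $U(s,x_0)>U(s_0,x_0)$ just after $s_0$. So $H(t,x,k)=\alpha(k)$ and $h(x)=\alpha(k_1)$, and the inequality holds again.

Thus $w''-H\ge\eta/2$, contrary to (\ref{eq:super}). This proves (\ref{eq:goal}), and hence $W=U$.

\subsection{The uniform bound on the total variation}

By (\ref{eq:TV-a}), it remains to show that $\limsup\Sigma_j\le M+\sigma_1$.

Given $d>0$, choose $\zeta\in C_c^0((0,1))$ with $|\zeta|\le1$ and $\zeta z\ge0$, such that $\zeta=0$ where $|z|\le d/2$ and $|\zeta|=1$ where $|z|\ge d$. By (\ref{eq:y}), for large $j$ we have $\zeta_ip_i(a)\ge0$ for all $i\in S$. So the indices with $|z_i|\ge d$ contribute to $\Sigma_j$ at most $\av{\zeta p(a)}+\sigma_1$. Since $U_n\to U$ and $\av{|p(a)|}$ is bounded,
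\[
\av{\zeta p(a)}\to\int_0^1\zeta\,dDu(a)\le M.
\]
For large $j$, the other indices lie in blocks where $|z|\le2d$. The estimates that follow (\ref{eq:TV-a}) then give
\[
\limsup\Sigma_j\le M+\sigma_1+\int_{\{0<|z|\le2d\}}g_{\lambda/4}\,dx.
\]
We let $d\to0$. This completes the proof of Proposition~\ref{prop:approx}, and of Theorem~\ref{main:char}.\qed

\section{Proof of Corollary~\ref{cor:C1}}\label{sec:C1}

\step{A sufficient condition}
Suppose that $u$ is of class $C^1$, that (R1) and (R2) hold, and that (\ref{eq:ae}) and (\ref{eq:memory}) hold at every interior point. We claim that (R3) holds.

At a local maximum of $U-\psi-w$, we have $k_0=v(t_0,x_0)$, and the essential upper limit of $w''$ at $x_0$ is at least $u_x(t_0,x_0)$. If $k_0\ne0$, then $H(t,x,k)\to u_x(t_0,x_0)$ by (\ref{eq:ae}) and continuity, and (\ref{eq:sub}) follows.

If $k_0=0$ and $(t_0,x_0)\notin K^-$, then $u_x(t_0,x_0)\ge0$ by (\ref{eq:memory}). Moreover $\theta^+(t,x)\to0$ as $(t,x)\to(t_0,x_0)$, because $\theta^+\beta(v)\le u_x$ wherever $\theta^+>0$. So $H(t,x,k)\to\alpha(k)$ locally uniformly for $k>0$, and (\ref{eq:sub}) follows again. Local minima are symmetric.

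\step{Statement (1)}
Assume the stated conditions. Since $\Theta=0$ where $v=0$, the inequality $\Theta(t,x)>0$ implies that $v(\cdot,x)$ does not vanish in $[0,t]$. Let $\theta^\pm:=\Theta$ where $\pm v>0$, and $\theta^\pm:=0$ elsewhere. These functions satisfy (R2) and (\ref{eq:ae}), so Theorem~\ref{main:char} applies.

Conversely, let $u$ be a relaxed solution. The conditions on $\Theta$ follow from Proposition~\ref{prop:ae} and continuity. Expansion (\ref{eq:taylor}) now holds at every interior point. If $v=0$ and $u_x<0$ at such a point, then as in the proof of Proposition~\ref{prop:ae} we can touch $U$ from above with $k_0=0$ and $w''$ a negative constant. Since $H\ge0$ for $k>0$, inequality (\ref{eq:sub}) fails, so the point lies in $K^-$. This and the symmetric argument give (\ref{eq:memory}).

\step{Statement (2)}
Here $v=f(u_x)$, so (R1) and (\ref{eq:memory}) are clear. We use the following result of Ghisi and Gobbino \cite[Theorem 2.1]{GG2}: for a $C^1$ solution, $|u_x(s,x)|<1$ implies $|u_x(t,x)|<1$ for all $t\in[s,T_0)$.

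Set $\theta^\pm(t,x):=1$ if $\pm u_x(t',x)>1$ for some $t'\in(t,T_0)$, and $\theta^\pm(t,x):=0$ otherwise. In the first case, the quoted result and continuity give $\pm u_x(\cdot,x)\ge1$ in $[0,t']$. In the second case, $\pm u_x(t,x)\le1$. Hence (R2) and (\ref{eq:ae}) hold, and Theorem~\ref{main:char} applies.\qed

\end{document}
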